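\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}
\newcommand{\co}[1]{\overline{#1}}

\begin{document}

\title{A dichotomy for vertex-critical $(H,\overline{H})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if it has chromatic number $k$ and all of its proper induced subgraphs are $(k-1)$-colorable. We show that the number of $k$-vertex-critical $(H,\co H)$-free graphs is finite for every $k$ if and only if $H$ or $\co H$ is an induced subgraph of $P_5$, $P_3+P_2$, or $P_4+\ell P_1$ for some $\ell$. This solves a problem of Abuadas, Cameron, Ho\`ang and Sawada. For finiteness we use a criterion that applies to every hereditary class and every number of colors. In the other direction, the main step is to construct infinitely many $19$-vertex-critical $(P_6,\co{P_6})$-free graphs. The construction also shows that $k$-colorability of $(P_6,\co{P_6})$-free graphs is NP-complete for each fixed $k\ge 27$, which answers two questions of Blanch\'e, Dabrowski, Johnson and Paulusma.
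\end{abstract}

\section{Introduction}

A graph fails to be $k$-colorable exactly when it has a $(k+1)$-vertex-critical induced subgraph. If a hereditary class has only finitely many of these, then $k$-colorability can be decided in polynomial time on the class, and every negative answer has a certificate of constant size. This has motivated a long effort to determine which hereditary classes have finitely many $k$-vertex-critical graphs.

For one forbidden induced subgraph $H$, the answer is now known. Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ1,CGSZ2} settled the case $k=4$. For $k\ge5$, their constructions and those of Ho\`ang et al.~\cite{HMRSV} left only the induced subgraphs of $P_4+\ell P_1$ as candidates for finiteness. Abuadas, Cameron, Ho\`ang and Sawada~\cite{ACHS} proved finiteness for $P_3+\ell P_1$, and Rz\k{a}\.zewski recently completed the classification.

\begin{theorem}[\cite{Rz}]\label{thm:P4}
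For all $k\ge 1$ and $\ell\ge 0$, the number of $k$-vertex-critical $(P_4+\ell P_1)$-free graphs is finite.
\end{theorem}

For two forbidden induced subgraphs, most attention has gone to subclasses of $P_5$-free graphs; see for example~\cite{BC,CGHS}. We will use the following result of Dhaliwal et al.

\begin{theorem}[\cite{Dhaliwal}]\label{thm:P5}
For all $k\ge 1$, the number of $k$-vertex-critical $(P_5,\co{P_5})$-free graphs is finite.
\end{theorem}

Abuadas et al.~\cite{ACHS} proved the analogous statement for (gem, co-gem)-free graphs. They then asked for all forests $F$ such that the $(F,\co F)$-free graphs have this property, and singled out the case $F=P_3+P_2$. We answer the question for all graphs.

\begin{theorem}\label{thm:main}
Let $H$ be a graph. The number of $k$-vertex-critical $(H,\co H)$-free graphs is finite for every $k$ if and only if $H$ or $\co H$ is an induced subgraph of $P_5$, $P_3+P_2$, or $P_4+\ell P_1$ for some $\ell\ge0$.
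\end{theorem}

The complexity of coloring $(H,\co H)$-free graphs was studied by Blanch\'e, Dabrowski, Johnson and Paulusma~\cite{BDJP}. With the number of colors as part of the input, they proved that the problem is polynomial-time solvable for $H=P_3+P_2$ and NP-complete for $H\in\{2P_2+P_1,2P_3,P_6\}$. For a fixed number of colors they obtained NP-completeness for $H=P_8$ and $H=P_6+P_1$, using a construction of Huang~\cite{Huang}. They asked whether some fixed number of colors gives an NP-complete problem for $H=P_6$, and whether one does for $H=P_7$.

We prove the following results on the way to Theorem~\ref{thm:main}. The last of them answers both questions from~\cite{BDJP}.

\begin{itemize}
\item A hereditary class has finitely many minimal obstructions to list $k$-coloring for every $k$ if and only if this holds for lists of size at most two.
\item For every $k$, the number of $k$-vertex-critical $(P_3+P_2,\co{P_3+P_2})$-free graphs is finite.
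\item There are infinitely many $5$-vertex-critical $(2P_3,K_4)$-free graphs.
\item There are infinitely many $k$-vertex-critical $(P_6,\co{P_6})$-free graphs for every $k\ge19$, and $k$-colorability of $(P_6,\co{P_6})$-free graphs is NP-complete for every $k\ge27$.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:chains} gives the criterion for hereditary classes, and Section~\ref{sec:P3P2} applies it to $P_3+P_2$. The infinite families are constructed in Sections~\ref{sec:circ} and~\ref{sec:P6}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and pose two problems in Section~\ref{sec:conclusion}.

\subsection{Definitions and notation}
Graphs are finite and simple, and are counted up to isomorphism. Adjacency is written $u\sim v$. We use $P_n$, $C_n$ and $K_n$ for the path, cycle and complete graph of order $n$, and $\co G$, $G+H$ and $\ell G$ for the complement, the disjoint union, and $\ell$ disjoint copies. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is \emph{$(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. A \emph{linear forest} is a disjoint union of paths.

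Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A \emph{clique expansion} of $G$ replaces each vertex by a clique, two cliques being complete or anti-complete according to whether the original vertices are adjacent. Two vertices are \emph{twins} if no third vertex is adjacent to exactly one of them.

Suppose that each vertex $v$ of $G$ has a list $L(v)\subseteq\{1,\dots,k\}$. An \emph{$L$-coloring} is a proper coloring that gives each vertex a color from its list. The pair $(G,L)$ is a \emph{minimal $k$-obstruction} if $G$ has no $L$-coloring but each of its proper induced subgraphs has one. In particular, a $(k+1)$-vertex-critical graph with all lists equal to $\{1,\dots,k\}$ is a minimal $k$-obstruction.

\section{Hereditary classes of graphs}\label{sec:chains}

A \emph{$k$-chain} of order $n$ in $G$ is a path $v_1,\dots,v_n$, not necessarily induced, together with a proper $k$-coloring $c$ of $G[\{v_1,\dots,v_n\}]$ such that
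\begin{equation}\label{eq:chain}
v_i\nsim v_{j+1}\quad\text{whenever } i<j<n \text{ and } c(v_i)=c(v_j).
\end{equation}
Any segment of consecutive vertices of a $k$-chain is a $k$-chain. A $k$-chain also remains one when edges not on the path are deleted.

Chains are modeled on the propagation paths of~\cite{CGSZ2}, which control minimal $3$-obstructions with lists of size at most two. The next lemma needs no restriction on the number of colors or the sizes of the lists. Its counting step, branching on the color of a vertex, is also used in~\cite{CGSZ2}. The bound is comparable to that of Alon, Krivelevich and Seymour~\cite{AKS} for ordinary paths in critical graphs.

\begin{lemma}\label{lem:chain}
Let $n\ge1$, let $(G,L)$ be a minimal $k$-obstruction with more than $1+k+\dots+k^{n-1}$ vertices, and let $v_1\in V(G)$. Then $G$ has a $k$-chain $v_1,\dots,v_n$ such that $c(v_j)\in L(v_j)$ for all $j\le n$ and $c(v_j)\in L(v_{j+1})$ for all $j<n$.
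\end{lemma}
\begin{proof}
We use induction on $n$. Since $G$ has at least two vertices, minimality implies that no list is empty. This settles the case $n=1$.

Let $n\ge2$. For $\gamma\in L(v_1)$, obtain $L_\gamma$ from $L$ by deleting $\gamma$ from the lists of the neighbors of $v_1$. Then $G-v_1$ has no $L_\gamma$-coloring, so it has an induced subgraph $G_\gamma$ such that $(G_\gamma,L_\gamma)$ is a minimal $k$-obstruction. The subgraph induced by $v_1$ and all the sets $V(G_\gamma)$ has no $L$-coloring, so it is all of $G$. Hence we can fix $\gamma$ such that $G_\gamma$ has more than $1+k+\dots+k^{n-2}$ vertices.

By minimality $G_\gamma$ has an $L$-coloring, so $L_\gamma(v_2)\ne L(v_2)$ for some $v_2\in V(G_\gamma)$. Thus $v_1\sim v_2$ and $\gamma\in L(v_2)$. Apply the inductive hypothesis to $(G_\gamma,L_\gamma)$ and $v_2$ to get a chain $v_2,\dots,v_n$, and set $c(v_1)=\gamma$. Suppose that $c(v_j)=\gamma$ for some $j\ge2$. Then $\gamma\in L_\gamma(v_j)$, so $v_1\nsim v_j$. If $j<n$, then also $\gamma\in L_\gamma(v_{j+1})$, so $v_1\nsim v_{j+1}$. Therefore $c$ is proper and \eqref{eq:chain} holds.
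\end{proof}

\begin{theorem}\label{thm:criterion}
For a hereditary class $\mathcal C$, the following are equivalent.
\begin{enumerate}
\item For every $k$, there are finitely many minimal $k$-obstructions $(G,L)$ with $G\in\mathcal C$.
\item For every $k$, there are finitely many such obstructions with all lists of size at most two.
\item For every $k$, the $k$-chains in graphs of $\mathcal C$ have bounded order.
\end{enumerate}
If these hold, then $\mathcal C$ has finitely many $k$-vertex-critical graphs for every $k$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:chain} shows that (3) implies (1). Clearly (1) implies both (2) and the last assertion.

To see that (2) implies (3), let $v_1,\dots,v_n$ be a $k$-chain with $n\ge2$. Regard the ordered pairs $\gamma_j=(c(v_j),c(v_{j+1}))$, for $1\le j<n$, as new colors. Let $L(v_1)=\{\gamma_1\}$, $L(v_n)=\{\gamma_{n-1}\}$, and $L(v_j)=\{\gamma_{j-1},\gamma_j\}$ for $1<j<n$. An $L$-coloring must give $v_j$ the color $\gamma_j$ for $j=1,\dots,n-1$ in turn, which leaves no color for $v_n$.

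Now delete any vertex $v_m$. Give $v_i$ the color $\gamma_i$ for $i<m$, and give $v_{j+1}$ the color $\gamma_j$ for $j\ge m$. Two vertices with the same new color are non-adjacent: this follows from $c$ being proper if they are on the same side of $v_m$, and from \eqref{eq:chain} otherwise. So the chain induces a minimal $k^2$-obstruction of order $n$ with lists of size at most two.
\end{proof}

To apply the criterion, we find a regular pattern inside every long chain.

\begin{lemma}\label{lem:cograph}
Every $k$-chain in a $P_4$-free graph has order at most $(k+1)!$.
\end{lemma}
\begin{proof}
We use induction on $k$; a $1$-chain has order one. A chain of order at least two induces a connected $P_4$-free graph. By Seinsche's theorem~\cite{Seinsche}, the vertices of such a graph can be split into two non-empty sets that are complete to each other. No color appears in both sets. If $v_j$ and $v_{j+1}$ are in different sets, then $v_{j+1}$ is adjacent to every vertex of color $c(v_j)$, so by \eqref{eq:chain} $v_j$ is the first vertex of its color. This happens for at most $k$ values of $j$. Thus the chain splits into at most $k+1$ segments that each use at most $k-1$ colors, and each of these has order at most $k!$.
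\end{proof}

An \emph{array} in a chain is a sequence of disjoint segments of the same order $r$, called \emph{rows} and numbered as they occur along the chain, with the following two properties. Here $x^i$ denotes the vertex in \emph{position} $x\in\{1,\dots,r\}$ of row $i$.
\begin{itemize}
\item The color $c(x^i)$ depends only on $x$.
\item Whether $x^i\sim y^j$ depends only on $x$, on $y$, and on which of $i<j$, $i=j$, $i>j$ holds.
\end{itemize}
We write $x\to y$ if $x^i\sim y^j$ for $i<j$. Since $c$ is proper and satisfies \eqref{eq:chain}, we always have $x\not\to x$ and $x\not\to x+1$. Positions $x$ and $y$ are \emph{matched} if $x^i\sim y^j$ holds exactly when $i=j$.

\begin{lemma}\label{lem:array}
For all $k\ge 1$ and $N\ge2$, every sufficiently long $k$-chain has an array with $N$ rows in which one of the following holds.
\begin{itemize}
\item[(a)] There are consecutive positions $x$, $y=x+1$, $z=x+2$ with $z\to y$.
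\item[(b)] There are four positions $w,x,y,z$ among which the matched pairs are exactly $wx$, $xy$ and $yz$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=(k+1)!+2$ and cut the chain into segments of order $r$, discarding any remainder. Label each pair of segments by the ordered, vertex-colored graph induced on their union. The number of labels depends only on $k$, so Ramsey's Theorem gives an array with $N$ rows.

Suppose that (a) fails. Then $x$ and $x+1$ are matched whenever $2\le x<r$. Let $S$ be the graph on $\{2,\dots,r\}$ whose edges are the matched pairs. Up to isomorphism, $S$ arises from the graph induced by the last $r-1$ vertices of a row by deleting edges not on the path. So $S$ has a $k$-chain of order $r-1$. By Lemma~\ref{lem:cograph} it contains $P_4$, which gives (b).
\end{proof}

\section{$(P_3+P_2,\overline{P_3+P_2})$-free graphs}\label{sec:P3P2}

\begin{lemma}\label{lem:P3P2}
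For every $k$, the $k$-chains in $(P_3+P_2,\co{P_3+P_2})$-free graphs have bounded order.
\end{lemma}
\begin{proof}
Suppose not, and take an array with five rows as in Lemma~\ref{lem:array}. We first prove two claims about it.

\begin{claim}\label{cla:one}
If $x^1\sim y^1$ and $x\not\to y$, then no position $z$ satisfies both $z\to x$ and $z\to y$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:one}]
Otherwise the non-adjacent pairs in $\{z^1,z^2,x^3,y^3,y^4\}$ are exactly $z^1z^2$, $x^3y^4$ and $y^3y^4$, so this set induces $\co{P_3+P_2}$.
\end{proof}

\begin{claim}\label{cla:two}
If $x,y,z$ are distinct, $xy$ and $yz$ are matched, and $xz$ is not matched, then $x\to z$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:two}]
Suppose that $x\not\to z$. If $z\to x$, then the path $x^3z^2x^4$ and the edge $x^1y^1$ induce $P_3+P_2$. If $z\not\to x$, then $x^2\nsim z^2$ because $xz$ is not matched. Now $x^2y^2z^2$ and $x^1y^1$ induce $P_3+P_2$.
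\end{proof}

\noindent\textit{Case 1:} Outcome (a) of Lemma~\ref{lem:array} holds.

Here $x^1\sim y^1$, $x\not\to y$, $y\not\to z$ and $z\to y$. Claim~\ref{cla:one} gives $z\not\to x$. If $x\not\to z$, then $y^3z^2y^4$ and $x^1y^1$ induce $P_3+P_2$. If $x\to z$, then $z^4x^2z^5$ and $z^1y^3$ induce $P_3+P_2$.

\medskip
\noindent\textit{Case 2:} Outcome (b) of Lemma~\ref{lem:array} holds.

Claim~\ref{cla:two} gives $w\to y$ and $z\to x$. Claim~\ref{cla:one}, applied to the pair $w,x$, then gives $z\not\to w$. So $y^4w^3y^5$ and $z^1x^2$ induce $P_3+P_2$.

\medskip
Both cases give a contradiction.
\end{proof}

Together with Theorem~\ref{thm:criterion}, this proves the following.

\begin{theorem}\label{thm:P3P2}
For every $k$, the class of $(P_3+P_2,\co{P_3+P_2})$-free graphs has finitely many minimal $k$-obstructions and finitely many $k$-vertex-critical graphs.\hfill$\Box$
\end{theorem}

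The same method gives a short proof of Rz\k{a}\.zewski's Theorem~\ref{thm:P4}. It suffices to find $P_4+\ell P_1$ in an array with $\ell+4$ rows. In outcome (a), the induced path $y^{\ell+2}z^{\ell+1}y^{\ell+4}z^{\ell+3}$ is anti-complete to $\{y^1,\dots,y^\ell\}$. In outcome (b), suppose first that there is an arrow between $w$ and $y$ or between $x$ and $z$. We may assume that $w\to y$, as the other three cases are alike, and we take the path $x^1w^1y^2x^2$. Otherwise, if there is an arrow between $w$ and $z$, say $w\to z$, we take $x^1w^1z^2y^2$. If there is no arrow among the four positions, we take $w^1x^1y^1z^1$. Each time the path is induced and anti-complete to the stable set $\{x^3,\dots,x^{\ell+2}\}$.

\section{$(2P_2+P_1,\overline{2P_2+P_1})$-free and $(2P_3,\overline{2P_3})$-free graphs}\label{sec:circ}

Throughout this section $m\ge5$. The \emph{distance} between two elements of $\mathbb Z_n$ is their distance around the cycle $0,1,\dots,n-1$, and the \emph{length} of an edge is the distance between its ends. Intervals are intervals of integers.
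\begin{itemize}
\item $G_m$ has vertex set $\mathbb Z_{3m+1}$, and two vertices are adjacent if their distance is at least $m$.
\item $G'_m$ has vertex set $\mathbb Z_{4m+1}$, and two vertices are adjacent if their distance is at least $m$ and is not $m+1$.
\end{itemize}
Up to relabeling, the graphs $G_m$ are Pokrovskiy's $4$-vertex-critical graphs from~\cite{CGSZ1,CGSZ2}, and we treat them only for completeness. The graphs $G'_m$ arise from the $5$-vertex-critical graphs of~\cite{HMRSV} by deleting all edges of one length. A similar deletion from $G_m$ gives the triangle-free family of Zhou et al.~\cite{Zhou}.

\begin{lemma}\label{lem:circcrit}
$G_m$ is $4$-vertex-critical and $G'_m$ is $5$-vertex-critical.
\end{lemma}
\begin{proof}
Any $m$ consecutive vertices form a stable set. So deleting a vertex leaves a $3$-colorable or a $4$-colorable graph, respectively. It remains to show that every stable set $I$ has at most $m$ vertices, and we may assume that $0\in I$.

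In $G_m$, represent $I$ by integers in $[-m+1,m-1]$. A difference in $[m,2m-2]$ would give an edge, so $I$ lies among $m$ consecutive integers.

In $G'_m$, represent $I$ by integers in $[-m-1,m+1]$. A difference in $[m+2,2m+2]$ would give an edge, so after a rotation $I\subseteq[0,m+1]$. Now $I$ misses an end of each of the edges $\{0,m\}$ and $\{1,m+1\}$, and hence $|I|\le m$.
\end{proof}

\begin{lemma}\label{lem:Gm}
$G_m$ is $(2P_2+P_1,\co{2P_2+P_1})$-free.
\end{lemma}
\begin{proof}
The non-neighbors of $0$ are the vertices $i$ and $-j$ with $1\le i,j\le m-1$. The edges among them join $i$ to $-j$ when $i+j\ge m$. This is a bipartite graph with nested neighborhoods on each side, so it is $2P_2$-free. The neighbors of $0$ form the interval $[m,2m+1]$, which spans only three edges and so is $C_4$-free. The lemma follows because $G_m$ is vertex-transitive and $\co{2P_2+P_1}$ consists of a vertex complete to a $C_4$.
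\end{proof}

\begin{lemma}\label{lem:Gm'}
$G'_m$ is $(2P_3,K_4)$-free.
\end{lemma}
\begin{proof}
A $K_4$ would cut the cycle into four arcs, each of length at least $m$. One arc would then have length exactly $m+1$, and its ends are non-adjacent. So $G'_m$ is $K_4$-free.

Consider an edge $\{0,d\}$ of length $d$, and let $Z_d$ be the set of common non-neighbors of its ends. The non-neighbors of a vertex $v$ are the elements of $[v-m-1,v+m+1]$ other than $v$ and $v\pm m$. It follows that
\[
Z_m=[-1,m+1]\setminus\{0,m\},\qquad Z_{2m-1}=\{m-2,\ m+1,\ 3m\},
\]
and that $Z_d\subseteq[1,m+1]$ for every other edge length $d$. In the last case $Z_d$ spans at most one edge.

Suppose that $G'_m$ contains $2P_3$. By the above, each of its four edges has length $m$ or $2m-1$. The only edges of these lengths in $Z_m$ are $\{-1,m-1\}$ and $\{1,m+1\}$, which are disjoint. So all four edges have length $2m-1$. After a rotation, one of the paths has middle vertex $0$ and ends $2m-1$ and $2m+2$, and the other has vertex set $Z_{2m-1}$. But $2m+2$ and $m-2$ are at distance $m+4$, so they are adjacent, a contradiction.
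\end{proof}

Since $\co{2P_3}$ contains $K_4$, the three lemmas give the following.

\begin{theorem}\label{thm:circ}
There are infinitely many $4$-vertex-critical $(2P_2+P_1,\co{2P_2+P_1})$-free graphs and infinitely many $5$-vertex-critical $(2P_3,\co{2P_3})$-free graphs.\hfill$\Box$
\end{theorem}

\section{$(P_6,\overline{P_6})$-free graphs}\label{sec:P6}

We will encode Boolean formulas by $(P_6,\co{P_6})$-free graphs. As in Huang's reduction~\cite{Huang}, long induced paths are avoided by attaching a stable set to parts that are complete to one another. The difficulty is to find a gadget that forces a choice and can be attached in this way without creating $\co{P_6}$. Ours comes from a graph on $17$ vertices. It has two terminals, and a counting argument makes them compete for spare colors.

\subsection{The gadget}

Let
\[
X=\{x_1,x_2,x_3,x_4\},\quad A=\{a_1,a_2,a_3\},\quad B=\{b_1,b_2,b_3\},\quad D=\{d_1,d_2,d_3,f_2,f_3\}.
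\]
The graph $J$ has vertex set $X\cup A\cup B\cup D\cup\{s,t\}$, and its edges are exactly the following.
\begin{itemize}
\item $X$ induces the path $x_1x_2x_3x_4$, and $A$ is complete to $\{x_1,x_4\}$.
\item $a_i\sim b_j$ if $i=1$ or $j=1$.
\item $s$ is complete to $X$, and $t$ is complete to $X\cup B$.
\item $d_1$ is adjacent to all other vertices of $J$ except $a_1$ and $b_1$.
\item For $i\in\{2,3\}$, $d_i$ is adjacent to all other vertices of $J$ except those in $\{a_i\}\cup B$.
\item For $i\in\{2,3\}$, $f_i$ is adjacent to all other vertices of $J$ except those in $A\cup\{b_i\}$.
\end{itemize}
Thus $A\cup\{s,t\}$ is stable, $N(s)=X\cup D$ and $N(t)=X\cup B\cup D$. We write $T$ for the triangle $\{x_2,x_3,s\}$. Exchanging the indices $2$ and $3$ throughout $A\cup B\cup D$ is an automorphism. For reference,
\begin{align*}
N(a_1)&=\{x_1,x_4,d_2,d_3\}\cup B, & N(a_2)&=\{x_1,x_4,b_1,d_1,d_3\},\\
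N(b_1)&=A\cup\{f_2,f_3,t\}, & N(b_2)&=\{a_1,d_1,f_3,t\}.
\end{align*}

\begin{lemma}\label{lem:J}
$J$ is $(P_6,\co{P_6})$-free.
\end{lemma}
\begin{proof}
Let $v$ lie on an induced path $u_1u_2\dots u_6$ in some graph. After reversing the path if necessary, $v$ is $u_1$, $u_2$ or $u_3$, and its non-neighbors on the path induce $P_4$, $P_3$ or $P_2+P_1$, respectively. We use this to discard vertices that lie on no induced $P_6$. Each step takes place in the graph that remains after the earlier steps.

\begin{claim}\label{cla:J}
$J$ is $P_6$-free.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:J}]
The vertex $d_1$ has only two non-neighbors, and the non-neighbors of $t$ form a stable set. Discard $d_1$ and $t$.

The non-neighbors of $d_2$ span the single edge $a_2b_1$. So if $d_2$ is on the path, then $d_2=u_3$, $\{u_5,u_6\}=\{a_2,b_1\}$ and $u_1\in\{b_2,b_3\}$. Every remaining neighbor of $u_1$ is adjacent to $b_1$, which leaves no choice for $u_2$. Discard $d_2$ and, by symmetry, $d_3$.

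The non-neighbors of $f_2$ span the single edge $a_1b_2$. So if $f_2$ is on the path, then $f_2=u_3$, $\{u_5,u_6\}=\{a_1,b_2\}$ and $u_1\in\{a_2,a_3\}$. Every remaining neighbor of $u_1$ is adjacent to $a_1$, which again leaves no choice for $u_2$. Discard $f_2$ and $f_3$.

The remaining non-neighbors of $a_1$ induce the triangle $T$ and the isolated vertices $a_2,a_3$. So if $a_1$ is on the path, then $a_1=u_3$, $u_5,u_6\in T$ and $u_1\in A$. As $B$ is anti-complete to $T$, we get $u_4\in\{x_1,x_4\}$. Then $u_4\sim u_1$, which is impossible. Discard $a_1$, and then the isolated vertices $b_2$ and $b_3$. The same argument now discards $a_2$ and $a_3$. This leaves $b_1$ isolated, with only five other vertices.
\end{proof}

\begin{claim}\label{cla:coJ}
$\co J$ is $P_6$-free.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla:coJ}]
In this proof adjacency refers to $\co J$. Note that $A\cup\{s,t\}$ is a clique. Note also that for $i\in\{2,3\}$, every vertex other than $a_1$ and $b_i$ is adjacent to at least one of them.

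The non-neighbors of $b_1$ are the clique $A$ and the stable set $\{f_2,f_3,t\}$, and these are complete to each other. So if $b_1$ is on the path, then $b_1=u_2$, $u_5\in A$ and $u_4\in\{f_2,f_3,t\}$. Since $u_3$ is adjacent to $u_4$ and not to $u_5$, we must have $u_3\in\{b_2,b_3\}$ and $u_5=a_1$. But then $u_1$ is adjacent to $u_3$ or $u_5$. Discard $b_1$.

The non-neighbors of $b_2$ induce a star with center $a_1$ and leaves $d_1,f_3,t$. So if $b_2$ is on the path, then $b_2=u_2$, $u_5=a_1$ and $u_4\in\{d_1,f_3,t\}$. The only remaining choice for $u_3$ is $b_3$, and again $u_1$ is adjacent to $u_3$ or $u_5$. Discard $b_2$ and $b_3$.

For $i\in\{1,2,3\}$, the remaining non-neighbors of $a_i$ are $x_1$, $x_4$ and the two vertices $d_j$ with $j\ne i$. They span the single edge $x_1x_4$. So if $a_i$ is on the path, then $a_i=u_3$, $\{u_5,u_6\}=\{x_1,x_4\}$ and $u_1=d_j$ for some $j$. This forces $u_2=a_j$ and $u_4\in\{x_2,x_3\}$, and then $u_2\sim u_4$. Discard $A$. Every remaining component has at most four vertices.
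\end{proof}

The two claims prove the lemma.
\end{proof}

Define weights on $J-\{s,t\}$ by $h(v)=1$ for $v\in X\cup D$ and
\[
h(a_1)=2,\qquad h(a_2)=h(a_3)=5,\qquad h(b_1)=3,\qquad h(b_2)=h(b_3)=6.
\]
A \emph{cover} is a sequence of nine stable sets of $J-\{s,t\}$, with repetition allowed, such that each vertex $v$ belongs to at least $h(v)$ of them. Its \emph{type} is $(\sigma,\tau)$, where $\sigma$ counts the sets disjoint from $N(s)$ and $\tau$ counts the sets disjoint from $N(t)$.

\begin{lemma}\label{lem:cover}
Every cover satisfies $\sigma+\tau\le2$. There are covers of types $(2,0)$ and $(1,1)$ in which each vertex $v$ belongs to exactly $h(v)$ sets.
\end{lemma}
\begin{proof}
Let $\mu(d_1)=4$, let $\mu=2$ on the rest of $D$, and let $\mu=1$ on $V(J)\setminus D$. We check that every stable set $I$ of $J$ has total weight $\mu(I)\le5$.
\begin{itemize}
\item If $d_1\in I$, then $I$ has at most one other vertex. If $I$ has another vertex of $D$, then it has at most three other vertices. As $D$ is a clique, these other vertices have weight $1$.
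\item If $t\in I$, then $I\subseteq A\cup\{s,t\}$.
\item If $I$ meets $\{x_1,x_4\}$, then it consists of at most two vertices of $X$ and a subset of $B$.
\item Otherwise $I\subseteq T\cup A\cup B$. It has at most one vertex in $T$, and at most four in $A\cup B$ because of the edges $a_1b_2$ and $a_2b_1$.
\end{itemize}
Given a cover, add $s$ to the $\sigma$ sets disjoint from $N(s)$, and add $t$ to the $\tau$ sets disjoint from $N(t)$. All nine sets stay stable. The contributions of $X$, $D$, $A$ and $B$ to $\sum_v\mu(v)h(v)$ are $4$, $12$, $12$ and $15$. Hence $43+\sigma+\tau\le9\cdot5$, as required.

Let $W=\{a_2,a_3,b_2,b_3\}$. The columns of the following table are the two covers.
\[
\begin{array}{c|c}
\text{type }(2,0)&\text{type }(1,1)\\ \hline
W & A\\
W & W\cup\{x_2\}\\
B\cup\{x_1,x_3\} & W\cup\{x_3\}\\
B\cup\{x_2,x_4\} & B\cup\{x_1,x_4\}\\
\{b_1,d_1\} & \{a_1,d_1\}\\
\{a_2,b_2,b_3,d_2\} & B\cup\{d_2\}\\
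\{a_3,b_2,b_3,d_3\} & B\cup\{d_3\}\\
A\cup\{f_2\} & \{a_2,a_3,b_2,f_2\}\\
A\cup\{f_3\} & \{a_2,a_3,b_3,f_3\}
\end{array}
\]
Every entry is stable, and each vertex $v$ occurs exactly $h(v)$ times in each column.
\end{proof}

\subsection{Encoding formulas}

Let $p\ge2$. Call a formula $\Phi$ in conjunctive normal form \emph{$p$-admissible} if its variables are partitioned into $p$ classes, each clause has at most one literal from each class, and any two clauses have at most one variable in common. For such a formula we build a graph $G_0(\Phi)$ as follows.
\begin{itemize}
\item For each variable $y$, take a copy $J_y$ of $J-\{s,t\}$, with sets $X_y,A_y,B_y,D_y$. Let $U_y=X_y\cup B_y\cup D_y$.
\item For each class $j$, take a new vertex $z_j$. Let $M_j$ be the union of $\{z_j\}$ and the sets $U_y$ for $y$ in class $j$. Make $M_1,\dots,M_p$ pairwise complete.
\item For each clause $C$, take a \emph{clause vertex} $v_C$. Make it complete to $X_y\cup D_y$ for each literal $y$ of $C$, and complete to $U_y$ for each literal $\neg y$ of $C$.
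\end{itemize}
There are no other edges. So $v_C$ plays the role of $s$ for its positive literals and of $t$ for its negative literals. Let $M=M_1\cup\dots\cup M_p$. The other vertices, namely the clause vertices and those of the sets $A_y$, form a stable set $O$.

For a clause $C$, let $|C|$ be its number of literals and $\pi(C)$ its number of positive literals. Let $G(\Phi)$ be the clique expansion of $G_0(\Phi)$ with the following clique sizes.
\[
\begin{array}{c|c|c|c|c}
\text{vertex}& z_j & v\in U_y & v\in A_y & v_C\\ \hline
\text{size}& 9 & h(v) & h(v)+9(p-1) & 9(p-|C|)+\pi(C)+1
\end{array}
\]

\begin{lemma}\label{lem:free}
$G(\Phi)$ is $(P_6,\co{P_6})$-free.
\end{lemma}
\begin{proof}
Neither $P_6$ nor $\co{P_6}$ has twins, so it suffices to consider $G_0=G_0(\Phi)$. Suppose that a set $Q$ induces $P_6$ or $\co{P_6}$ in $G_0$; in either case $G_0[Q]$ is connected. Each component of $G_0[M_j\cup O]$ is a single vertex or arises from $J$ by replacing $s$ and $t$ with stable sets of twins, possibly empty. By Lemma~\ref{lem:J}, $Q$ lies in no such component. Hence $Q$ meets at least two of the sets $M_j$.

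\medskip
\noindent\textit{Case 1:} $Q$ induces $P_6$.

The set $Q\cap M$ splits into two non-empty sets that are complete to each other. So it forms a subpath with at most three vertices. Two of the remaining vertices are then consecutive on the path, although $O$ is stable.

\medskip
\noindent\textit{Case 2:} $Q$ induces $\co{P_6}$.

Let $P$ be the path that $Q$ induces in $\co{G_0}$. Adjacency below still refers to $G_0$, so two vertices of $P$ are adjacent exactly when they are not consecutive. Thus $P$ has at most two vertices in $O$, and if it has two then they are consecutive. Vertices from different sets $M_j$ are never consecutive. It follows that $P-O$ consists of exactly two subpaths $R\subseteq M_j$ and $R'\subseteq M_{j'}$, with $j\ne j'$. Assume that $|R|\ge|R'|$.

If $|R|\le2$, then $|R|=|R'|=2$ and the two middle vertices of $P$ are in $O$. Both are adjacent to both ends of $P$. So they are clause vertices whose clauses share a variable of class $j$ and a variable of class $j'$, contrary to admissibility.

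Hence there are consecutive vertices $o,u_1,u_2,u_3$ on $P$ with $o\in O$ and $u_1,u_2,u_3\in R$. Since $o\sim u_2$, $o\sim u_3$ and $u_1\sim u_3$, the three vertices $u_i$ lie in one set $U_y$. Suppose that $o$ is a clause vertex. As $o\nsim u_1$, we have $u_1\in B_y$ and $u_2,u_3\in X_y\cup D_y$. As $u_2\nsim u_3$, both lie in $X_y$. This contradicts $u_1\sim u_3$, because $B_y$ is anti-complete to $X_y$.

So $o\in A_y$, and $o$ has no neighbor in $R'$. Therefore $R'$ is a single vertex $w$, consecutive with $o$ on $P$. Now $Q\setminus\{w\}=R\cup\{o\}$ induces the connected graph $\co{P_5}$, so it lies in $J_y$. The vertex $w$ is complete to $R$ and non-adjacent to $o$. Replacing $w$ by $t$ therefore gives an induced $\co{P_6}$ in $J$, contradicting Lemma~\ref{lem:J}.
\end{proof}

\begin{lemma}\label{lem:sat}
$G(\Phi)$ is $9p$-colorable if and only if $\Phi$ is satisfiable.
\end{lemma}
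\begin{proof}
We view a coloring of $G(\Phi)$ as giving each vertex of $G_0(\Phi)$ a set of colors of the prescribed size, with disjoint sets on adjacent vertices.

Suppose that there is a $9p$-coloring. The color sets $\Gamma_1,\dots,\Gamma_p$ of $z_1,\dots,z_p$ partition the colors, and the vertices of $M_j$ use only colors from $\Gamma_j$. Let $y$ be a variable of class $j$. Each $v\in A_y$ has at least $h(v)$ colors from $\Gamma_j$, so the nine colors of $\Gamma_j$ define a cover of $J_y$. Let its type be $(\sigma_y,\tau_y)$, and declare $y$ true if and only if $\sigma_y=2$. By Lemma~\ref{lem:cover}, a false variable has $\sigma_y\le1$ and a true variable has $\tau_y=0$.

If a clause $C$ were false, then $v_C$ could use at most one color from the class of each positive literal, none from the class of each negative literal, and nine from each other class. This is at most $9(p-|C|)+\pi(C)$ colors, one fewer than $v_C$ needs. So $\Phi$ is satisfied.

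Conversely, take a satisfying assignment and disjoint sets $\Gamma_1,\dots,\Gamma_p$ of nine colors each. Give $\Gamma_j$ to $z_j$. For $y$ in class $j$, distribute $\Gamma_j$ over $J_y$ according to the cover of type $(2,0)$ in Lemma~\ref{lem:cover} if $y$ is true, and the cover of type $(1,1)$ if $y$ is false. Give each vertex of $A_y$ all colors outside $\Gamma_j$ as well. This causes no conflict, since its neighbors lie in $U_y$. The number of colors absent from the neighbors of $v_C$ is now $9(p-|C|)+\pi(C)$ plus the number of true literals of $C$. As the clause vertices are pairwise non-adjacent, all of them can be colored.
\end{proof}

\begin{theorem}\label{thm:P6}
There are infinitely many $k$-vertex-critical $(P_6,\co{P_6})$-free graphs for every $k\ge19$. For every fixed $k\ge27$, deciding the $k$-colorability of $(P_6,\co{P_6})$-free graphs is NP-complete.
\end{theorem}
\begin{proof}
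Adding a vertex adjacent to all others raises the chromatic number by one, preserves vertex-criticality, and creates neither $P_6$ nor $\co{P_6}$. So it suffices to treat $k=19$ and $k=27$, respectively.

For $n\ge2$, the formula
\[
\Phi_n=(y_1)\wedge(\neg y_1\vee y_2)\wedge\dots\wedge(\neg y_{n-1}\vee y_n)\wedge(\neg y_n)
\]
is $2$-admissible, with classes given by the parity of the index. It is unsatisfiable, but becomes satisfiable when any clause is removed. By Lemma~\ref{lem:sat}, $G(\Phi_n)$ has a $19$-vertex-critical induced subgraph, and this subgraph meets the clique of each of the $n+1$ clauses. It is $(P_6,\co{P_6})$-free by Lemma~\ref{lem:free}. As $n$ is arbitrary, the first assertion follows.

The problem in the second assertion is in NP. We reduce from 3-SAT with three distinct variables in each clause. Let the clauses be $C_1,\dots,C_m$. Replace each variable $y$ by copies $y_1,\dots,y_{3m}$, and add the clauses $\neg y_i\vee y_{i+1}$, with indices modulo $3m$. These force all copies of $y$ to agree. In the $j$th literal of $C_i$, use the copy with index $3(i-1)+j$. The new formula $\Phi$ is satisfiable exactly when the old one is, and it is $3$-admissible with classes given by the index modulo $3$. The graph $G(\Phi)$ can be built in polynomial time, so Lemmas~\ref{lem:free} and~\ref{lem:sat} complete the proof.
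\end{proof}

\section{$(H,\overline H)$-free graphs}\label{sec:main}

The following observation also underlies the classification in~\cite{BDJP}.

\begin{lemma}\label{lem:forest}
If a linear forest $H$ contains none of $2P_2+P_1$, $2P_3$ and $P_6$, then it is an induced subgraph of $P_5$, $P_3+P_2$, or $P_4+\ell P_1$ for some $\ell$.
\end{lemma}
\begin{proof}
Every component has at most five vertices. If one has five, then $H=P_5$, since $P_5+P_1$ contains $2P_2+P_1$. So assume that every component has at most four vertices. If at most one of them has an edge, then $H$ is an induced subgraph of some $P_4+\ell P_1$. Otherwise, as $H$ is $(2P_2+P_1)$-free, it has exactly two components and neither is $P_4$. Since $H\ne2P_3$, it is $2P_2$ or $P_3+P_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ is an induced subgraph of $F'$, then every $(F,\co F)$-free graph is $(F',\co{F'})$-free. So the condition is sufficient by Theorems~\ref{thm:P4}, \ref{thm:P5} and~\ref{thm:P3P2}.

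Suppose that the condition fails. Every proper induced subgraph of a cycle is a linear forest. Hence if neither $H$ nor $\co H$ is a linear forest, then all sufficiently long odd cycles are $(H,\co H)$-free, and they are $3$-vertex-critical. So by symmetry we may assume that $H$ is a linear forest. By Lemma~\ref{lem:forest} it contains $2P_2+P_1$, $2P_3$ or $P_6$. Theorems~\ref{thm:circ} and~\ref{thm:P6} then give infinitely many $k$-vertex-critical $(H,\co H)$-free graphs, with $k=4$, $5$ or $19$, respectively.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A forest whose complement is also a forest is an induced subgraph of $P_4$. So the forests asked for in~\cite{ACHS} are exactly the induced subgraphs of $P_5$, $P_3+P_2$ and the graphs $P_4+\ell P_1$. The proof also shows that if the number of $k$-vertex-critical $(H,\co H)$-free graphs is finite for each $k\in\{3,4,5,19\}$, then it is finite for every $k$.

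Theorem~\ref{thm:main} concerns all values of $k$ at once, and we do not claim that the constants $19$ and $27$ are best possible. Since there are finitely many $4$-vertex-critical $P_6$-free graphs~\cite{CGSZ1}, the answer to the following problem lies between $5$ and $19$.

\begin{problem}
What is the least $k$ for which there are infinitely many $k$-vertex-critical $(P_6,\co{P_6})$-free graphs?
\end{problem}

For each fixed $k$, the $k$-colorability of $P_5$-free graphs can be decided in polynomial time~\cite{HKLSS}. By Theorem~\ref{thm:P6}, unless P$=$NP, the same holds for $(P_t,\co{P_t})$-free graphs if and only if $t\le5$. Among disconnected linear forests the next case to consider is $P_4+P_2$, for which hardness is known when the complement is not forbidden~\cite{Rz}.

\begin{problem}
Is there a fixed $k$ for which deciding the $k$-colorability of $(P_4+P_2,\co{P_4+P_2})$-free graphs is NP-complete?
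\end{problem}

\begin{thebibliography}{99}

\bibitem{ACHS} T.~Abuadas, B.~Cameron, C.~T. Ho\`ang, and J.~Sawada. Vertex-critical $(P_3+\ell P_1)$-free and vertex-critical (gem, co-gem)-free graphs. arXiv:2206.03422, 2022.

\bibitem{AKS} N.~Alon, M.~Krivelevich, and P.~Seymour. Long cycles in critical graphs. \emph{J. Graph Theory}, 35, 2000.

\bibitem{BC} I.~Beaton and B.~Cameron. A dichotomy for the number of vertex-critical $(P_5,H)$-free graphs when $H$ is bipartite. arXiv:2608.20045, 2026.

\bibitem{BDJP} A.~Blanch\'e, K.~K. Dabrowski, M.~Johnson, and D.~Paulusma. Hereditary graph classes: when the complexities of coloring and clique cover coincide. \emph{J. Graph Theory}, 91, 2019. arXiv:1607.06757.

\bibitem{CGHS} K.~Cameron, J.~Goedgebeur, S.~Huang, and Y.~Shi. $k$-critical graphs in $P_5$-free graphs. \emph{Theoret. Comput. Sci.}, 864, 2021.

\bibitem{CGSZ1} M.~Chudnovsky, J.~Goedgebeur, O.~Schaudt, and M.~Zhong. Obstructions for three-coloring graphs without induced paths on six vertices. \emph{J. Combin. Theory Ser. B}, 140, 2020.

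\bibitem{CGSZ2} M.~Chudnovsky, J.~Goedgebeur, O.~Schaudt, and M.~Zhong. Obstructions for three-coloring and list three-coloring $H$-free graphs. \emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem{Dhaliwal} H.~S. Dhaliwal, A.~M. Hamel, C.~T. Ho\`ang, F.~Maffray, T.~J.~D. McConnell, and S.~A. Panait. On color-critical $(P_5,\text{co-}P_5)$-free graphs. \emph{Discrete Appl. Math.}, 216, 2017.

\bibitem{HKLSS} C.~T. Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada, and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57, 2010.

\bibitem{HMRSV} C.~T. Ho\`ang, B.~Moore, D.~Recoskie, J.~Sawada, and M.~Vatshelle. Constructions of $k$-critical $P_5$-free graphs. \emph{Discrete Appl. Math.}, 182, 2015.

\bibitem{Huang} S.~Huang. Improved complexity results on $k$-coloring $P_t$-free graphs. \emph{European J. Combin.}, 51, 2016.

\bibitem{Rz} P.~Rz\k{a}\.zewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835, 2026.

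\bibitem{Seinsche} D.~Seinsche. On a property of the class of $n$-colorable graphs. \emph{J. Combin. Theory Ser. B}, 16, 1974.

\bibitem{Zhou} Y.~Zhou, J.~Jooken, B.~Shan, J.~Goedgebeur, and S.~Huang. Three-coloring triangle-free graphs without long forbidden paths. arXiv:2512.12349, 2025.

\end{thebibliography}

\end{document}
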